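# Coarse Obstructions to Positive Scalar Curvature in Nonpositively Curved Manifolds of Finite Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang proved that an arithmetic manifold has no metric of uniformly positive scalar curvature in the coarse class of its locally symmetric metric. We prove this for every complete manifold of finite volume with $-1\le K\le0$, with no assumption of symmetry or finite topological type. The obstruction is a lower bound for the Urysohn width of the universal cover, and it yields estimates of sharp order. We also show that the theorem fails in infinite volume, even for locally symmetric spaces.

## I. Introduction

Gromov and Lawson [13] showed that a metric of uniformly positive scalar curvature cannot dominate, point by point, a complete metric of nonpositive curvature. Without such a comparison the obstruction may disappear. Block and Weinberger [4] found complete metrics of uniformly positive scalar curvature on an arithmetic manifold $\Gamma\backslash G/K$ exactly when its $\mathbb Q$-rank is at least three. Chang [7] then proved that none of these metrics lies in the coarse class of the locally symmetric one. (For us, two metrics lie in the same coarse class if the identity map is a coarse equivalence.) Is this a fact about arithmetic groups, or a fact about curvature?

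The closest work beyond the locally symmetric case is that of Avramidi and Nguyễn Phan [1]. They consider manifolds of finite volume and bounded nonpositive curvature without arbitrarily short closed geodesics, and construct an analogue of the rational Tits building. When it has dimension at most one, they extend the obstruction of Block and Weinberger. This leaves the coarse question open in higher rank, where metrics of uniformly positive scalar curvature can exist.

The difficulty is that a coarse equivalence on $M$ need not lift to a coarse equivalence of universal covers, so the argument of Gromov and Lawson does not apply. Chang instead uses reduction theory to find a hypersurface far out in $M$ that carries a Dirac obstruction. A general manifold of finite volume has no reduction theory, and it may have infinite topological type [11].

In this article we prove that **no complete manifold of finite volume with $-1\le K\le0$ has a metric of uniformly positive scalar curvature in its coarse class.** The result is quantitative (Theorem 2). Put $\ell=\log(1/\mathrm{inj})$. Any complete metric of uniformly positive scalar curvature has balls of a fixed radius, arbitrarily far out, whose diameter in the original metric is at least a constant times $\ell$. Within the coarse class, positive scalar curvature cannot decay more slowly than $\ell^{-2}$. Both rates are attained on products of punctured tori (Theorem 4).

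The volume hypothesis cannot be dropped. We exhibit an abelian cover of a product of three closed hyperbolic surfaces that does have uniformly positive scalar curvature in its coarse class (Theorem 3).

The main step is Theorem 1, which says that the universal cover of every metric in the coarse class has infinite Urysohn $(n-1)$-width. Its proof uses only classical comparison geometry. Far out in $M$, the group generated by short elements stays the same over a long range of scales, and hence along any path with bounded projection to $M$. The centres of these groups supply a map of nonzero degree that cannot factor through a complex of lower dimension. The use of commuting centres follows [1], and the long range of scales is akin to the gap lemma of Kapovitch and Wilking [14].

To pass from width to scalar curvature we quote the recent width theorems of OpenAI [16], [17]. Only Theorem 2 depends on them. We do not classify all coarse classes that contain positive scalar curvature, and we do not know whether the bound $K\ge-1$ is necessary.

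## II. The Local Groups at Infinity

Let $M=\Gamma\backslash X$ be a complete connected $n$-manifold with $-1\le K\le0$, and let $\pi:X\to M$ be its universal cover. In this section all constants depend only on $n$. The maps $\log_x=\exp_x^{-1}:X\to T_xX$ are $1$-Lipschitz. For $\gamma\neq1$ in $\Gamma$, the displacement $d_\gamma(x)=d(x,\gamma x)$ is smooth and convex, so
$$d_\gamma(y)\ \ge\ d_\gamma(x)+\langle\nabla d_\gamma(x),\log_xy\rangle. \tag{1}$$

**Definition:** We say that $M$ is *thin at infinity* if $\{\mathrm{inj}\ge\varepsilon\}$ is compact for every $\varepsilon>0$. This holds if $M$ has finite volume, since embedded balls have at least Euclidean volume. For $x\in X$ and $t\ge0$ put
$$\|\gamma\|_x=\max_{d(x,y)\le1}d_\gamma(y),\qquad \Gamma(x,t)=\big\langle\,\gamma\in\Gamma:\|\gamma\|_x<5^{-t}\,\big\rangle .$$

We use $\|\gamma\|_x$ because a screw motion with small displacement on its axis may have large displacement nearby.

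**Lemma 1:** If $d(x,y)\le1$, then $\|\gamma\|_y\le5\|\gamma\|_x$. Consequently, for all $x,y$,
$$\Gamma\big(y,\,t+\lceil d(x,y)\rceil\big)\subseteq\Gamma(x,t). \tag{2}$$

*Proof:* Let $d(x,z)\le2$, and let $m$ be the midpoint of $x$ and $z$. Join $x$ to $\gamma x$ and $m$ to $\gamma m$ by geodesics $p(s)$ and $q(s)$, $0\le s\le1$. Let $c_s:[0,2]\to X$ be the geodesic with $c_s(0)=p(s)$ and $c_s(1)=q(s)$. By convexity of the distance, its speed is at most $1$.

The Jacobi field $J=\partial_sc_s$ therefore satisfies $|J''|\le|J|$. Since $|J|$ is convex, it is at most $\|\gamma\|_x$ on $[0,1]$. Taylor's formula gives $|J'(1)|\le\frac52\|\gamma\|_x$, so
$$|J(2)|\le(\cosh1+\tfrac52\sinh1)\|\gamma\|_x\le5\|\gamma\|_x.$$
The path $c_s(2)$ joins $z$ to $\gamma z$, and the claim follows. $\square$

**Lemma 2:** There are positive constants $s,b,\beta,C$ such that the following hold for every $x\in X$.

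(a) Every interval of length $T$ in $[0,\infty)$ contains an interval of length at least $T/s-b$ on which $t\mapsto\Gamma(x,t)$ is constant.

(b) If $\mathrm{inj}(\pi x)\le\frac12$, then $\|\gamma\|_x\le C\,\mathrm{inj}(\pi x)^\beta$ for some $\gamma\ne1$.

*Proof:* By volume comparison, the closed ball $B(x,2)$ has a $\frac12$-dense subset $z_1,\dots,z_m$ with $m=m(n)$. Regard $P=(z_1,\dots,z_m)$ as a point of $X^m$, on which $\Gamma$ acts diagonally, and put $|\gamma|=d(P,\gamma P)$. We claim that
$$\|\gamma\|_x\le|\gamma|\le5\sqrt m\,\|\gamma\|_x .$$
The second inequality follows from Lemma 1. For the first, let $d(x,y)\le1$ and $v=\nabla d_\gamma(y)$. If $v\neq0$, choose $z_i$ within $\frac12$ of $\exp_y(v/|v|)$. If $v=0$, choose any $z_i$. In both cases $\langle v,\log_yz_i\rangle\ge0$, so $d_\gamma(z_i)\ge d_\gamma(y)$ by (1).

For (a) we use Gromov's short basis [10]. Choose $\gamma_j$ inductively to minimize $|\gamma|$ outside $\langle\gamma_1,\dots,\gamma_{j-1}\rangle$, and continue as long as $|\gamma_j|<1$. For $i<j$ we have $|\gamma_i^{-1}\gamma_j|\ge|\gamma_j|\ge|\gamma_i|$. Since $X^m$ has curvature at least $-1$, Toponogov's theorem bounds from below the angle at $P$ between $\gamma_iP$ and $\gamma_jP$. The number of the $\gamma_j$ is therefore bounded.

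Each group $G(t)=\langle\gamma:|\gamma|<5^{-t}\rangle$ is generated by an initial segment of this sequence. So the monotone family $G(t)$ takes at most $s=s(n)$ values. If $5^b\ge5\sqrt m$, then $\Gamma(x,t+b)\subseteq G(t)\subseteq\Gamma(x,t)$, and (a) follows.

For (b), choose $\gamma$ with $d_\gamma(x)=\delta=2\,\mathrm{inj}(\pi x)$. The points $\gamma^kP$ with $0\le k\le1/\delta$ lie in $B(x,3)^m$. For $\eta\le1$, this set is covered by $C\eta^{-nm}$ sets of diameter $\eta$. Two of the points are therefore within $C'\delta^{1/nm}$ of each other, so $|\gamma^j|\le C'\delta^{1/nm}$ for some $j\ge1$. Finally $\gamma^j\ne1$, because $\Gamma$ is torsion-free. $\square$

The point of the next statement is that the set $E$ may be arbitrarily large. Only its projection is restricted.

**Proposition 1:** There is $c=c(n)>0$ with the following property. For each $t_0\ge 0$ there is $\delta>0$ such that, if $E\subseteq X$ is connected, $x\in E$, and
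$$\mathrm{inj}(\pi x)<\delta,\qquad \operatorname{diam}\pi(E)\le c\,\ell(\pi x),$$
then for some $t\ge t_0$ the group $\Gamma(y,t)$ is nontrivial and independent of $y\in E$.

*Proof:* Write $\ell=\ell(\pi x)$. By Lemma 2(b), there is $\beta'=\beta'(n)>0$ such that $\Gamma(x,t)\neq1$ for $t\le\beta'\ell$, once $\ell$ is large. Put $c=\beta'/3s$ and $R=\lceil c\ell\rceil$. Apply Lemma 2(a) to $[t_0,\beta'\ell]$. For $\ell$ large we obtain $t\ge t_0$ and a group $H\neq1$ with
$$\Gamma(x,t')=H\quad\text{whenever }|t'-t|\le R+1.$$

Let $y\in E$, and choose $\alpha\in\Gamma$ with $d(\alpha y,x)\le R$. By (2), $\Gamma(\alpha y,t')=H$ for $|t'-t|\le1$. Hence $\Gamma(y,t-1)=\Gamma(y,t+1)=\alpha^{-1}H\alpha$. Applying (2) again gives $\Gamma(y',t)=\Gamma(y,t)$ whenever $d(y,y')\le1$. Thus $y\mapsto\Gamma(y,t)$ is locally constant on $E$, and so constant. $\square$

The Margulis lemma [2] provides constants $\mu>0$ and $I$ such that, if $5^{-t}\le\mu$, then $H=\Gamma(y,t)$ has a nilpotent subgroup $H_0$ of index at most $I$. Following [1], put
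$$H^*=\langle h^{I!}:h\in H\rangle\subseteq H_0,$$
and let $Z(H)$ be the centre of $H^*$. This group depends only on $H$.

**Lemma 3:** Let $H=\Gamma(y,t)\ne1$ with $5^{-t}\le\mu$. Then $Z(H)$ contains an element $\gamma\ne1$ with $d_\gamma(y)\le C\,5^{-t}$. If $H\subseteq H'$ are two such groups, then $Z(H)$ and $Z(H')$ commute.

*Proof:* The group $H$ is generated by finitely many elements that move $y$ less than $5^{-t}$. Its subgroup $H_0$ is generated by words of length less than $2I$ in these elements. Since $H_0$ is a nontrivial torsion-free nilpotent group acting freely and properly on $X$, its Hirsch length, and hence its nilpotency class, is at most $n$.

So some iterated commutator $z\ne1$ of weight at most $n$ in the generators of $H_0$ is central in $H_0$. Then $\gamma=z^{I!}$ is a nontrivial element of $Z(H)$ of bounded word length, which gives the estimate. The last assertion holds because $Z(H)\subseteq H^*\subseteq H'^*$. $\square$

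## III. The General Finite Volume Case

Let $N$ be a complete connected Riemannian $n$-manifold, and let $f:N\to M$ be a proper continuous map of nonzero degree. The degree may be taken modulo $2$, or in $\mathbb Z$ if both manifolds are oriented. Write $\widetilde N\to N$ for the pullback of the cover $X\to M$. The lift $\tilde f:\widetilde N\to X$ is proper and has the same degree as $f$. The main example is $N=M$ with a second metric and $f$ the identity.

**Theorem 1:** Let $M$ be thin at infinity with $-1\le K\le0$, and let $c$ be the constant of Proposition 1. Suppose that, for some $\rho>0$,
$$\operatorname{diam}f(B(x,\rho))\le c\,\ell(f(x)) \tag{3}$$
for all $x$ outside a compact subset of $N$. Then $\widetilde N$ contains a compact set that has no open cover of multiplicity at most $n$ by sets of diameter less than $\rho$. In particular, if $f$ is a coarse map, then $\widetilde N$ has infinite Urysohn $(n-1)$-width.

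*Proof:* Fix $o\in X$, and put $\varepsilon=\mathrm{inj}(\pi o)$ and $\log=\log_o$. Every $\gamma\neq1$ has $d_\gamma(o)\ge2\varepsilon$. So (1) gives
$$\langle-\nabla d_\gamma(o),\log p\rangle>0\qquad\text{whenever }\gamma\ne1\text{ and }d_\gamma(p)\le\varepsilon. \tag{4}$$
Choose $t_0$ such that $5^{-t_0}\le\mu$ and $C\,5^{-t_0}<\varepsilon$, with $C$ as in Lemma 3. Let $\delta$ be given by Proposition 1.

Choose a compact set $Q\subseteq N$ outside which (3) holds and $\mathrm{inj}\circ f<\delta$. Call $a\in\widetilde N$ *remote* if it does not lie over $Q$. For remote $a$, Proposition 1 applies to the connected set $\tilde f(B(a,\rho))$. It provides $t_a\ge t_0$ and a group $H_a\neq1$ with
$$\Gamma(\tilde f(x),t_a)=H_a\qquad\text{for all }x\in B(a,\rho). \tag{5}$$

By equivariance and compactness, there is $D\ge1$ such that $\tilde f(B(a,\rho))$ has diameter at most $D$ whenever $a$ lies over the $2\rho$-neighbourhood of $Q$. Put $L=10nD$. Let $O$ be the preimage under $\tilde f$ of the open ball $B(o,L)$, and let $\Omega$ be its closure. Then $\Omega$ is compact, and $\log\circ\tilde f$ has nonzero degree on $O$ at $0\in T_oX$.

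Suppose that $\Omega$ has a finite open cover $\mathcal A$ of multiplicity at most $n$ by sets of diameter less than $\rho$. Choose a point $a_A$ in each $A\in\mathcal A$. Call $A$ remote if $a_A$ is, and then write $H_A=H_{a_A}$. Define vectors $w_A\in T_oX$ as follows.

- If $A$ is not remote, put $w_A=\log\tilde f(a_A)$.
- If $A$ is remote, use Lemma 3 to choose $\gamma_A\ne1$ in $Z(H_A)$ with $d_{\gamma_A}(\tilde f(a_A))<\varepsilon$, and put $w_A=-\nabla d_{\gamma_A}(o)$.

Take a partition of unity $\varphi_A$ subordinate to $\mathcal A$, and set
$$\Phi=\sum_A\varphi_Aw_A:\Omega\to T_oX.$$
The image of $\Phi$ lies in finitely many simplices of dimension at most $n-1$, so it has empty interior. We shall show that $\Phi$ is homotopic to $\log\circ\tilde f$ as a map $\partial O\to T_oX\setminus\{0\}$. Then $\Phi$ has nonzero degree at $0$, and its image contains a neighbourhood of $0$. This is the desired contradiction.

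We pass through an intermediate map. By (5) and Lemma 3, we can cover $\partial O$ by finitely many open sets $B_j\subseteq A(j)\in\mathcal A$ with the following property: if $A(j)$ is remote, then some $\alpha_j\ne1$ in $Z(H_{A(j)})$ satisfies $d_{\alpha_j}<\varepsilon$ on all of $\tilde f(B_j)$. In that case put $v_j=-\nabla d_{\alpha_j}(o)$, and otherwise put $v_j=w_{A(j)}$. Let $\Psi=\sum\psi_jv_j$, where $\psi_j$ is a partition of unity on $\partial O$ subordinate to the $B_j$.

Fix $x\in\partial O$ and put $y=\tilde f(x)$, so that $|\log y|=L$.

First, $\langle v_j,\log y\rangle>0$ whenever $x\in B_j$. This follows from (4) if $A(j)$ is remote, and from $|v_j-\log y|\le D$ if it is not. So the linear homotopy from $\Psi$ to $\log\circ\tilde f$ avoids $0$.

Next we find $p\in X$ such that $\log p$ has positive inner product with every $w_A$ for which $x\in A$, and with every $v_j$ for which $x\in B_j$. By (5), the groups $H_A$ of the remote sets containing $x$ all have the form $\Gamma(y,t)$. They are therefore nested. By Lemma 3, all the corresponding elements $\gamma_A$ and $\alpha_j$ commute.

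Each set $C_A=\{d_{\gamma_A}\le\varepsilon\}$ is closed and convex, contains $\tilde f(a_A)$, and is invariant under these elements. The nearest point projection onto $C_A$ is $1$-Lipschitz and commutes with them, so it increases none of their displacements. Apply these projections, at most $n$ in number, to $y$ one after another, and call the result $p$. All the $\gamma_A$ and $\alpha_j$ in question move $p$ by at most $\varepsilon$. So (4) gives the required positivity for the vectors that come from remote sets.

Suppose that some set containing $x$ is not remote. Then for every $A\ni x$ the point $a_A$ lies over the $2\rho$-neighbourhood of $Q$, so $d(\tilde f(a_A),y)\le D$. The projection onto $C_A$ fixes $\tilde f(a_A)$, and therefore increases the distance to $y$ by at most $2D$. Hence $|\log p-\log y|\le2nD$. Each remaining vector lies within $D$ of $\log y$. Since $|\log y|=10nD$, it also has positive inner product with $\log p$.

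Thus the linear homotopy from $\Phi$ to $\Psi$ avoids $0$ on $\partial O$ as well. This proves the first assertion.

If $f$ is coarse, the left side of (3) is bounded and the right side tends to infinity. So (3) holds for every $\rho$. $\square$

To apply this to scalar curvature we use the following result. The pointwise version is in [16] and the spectral version is in [17].

**Theorem (Codimension Two Width):** For $n\ge4$ there is a constant $C_n$ with the following property. Let $Y$ be a complete connected $n$-manifold on which $-4\Delta+\mathrm{scal}\ge\sigma>0$ as quadratic forms, as happens when $\mathrm{scal}\ge\sigma$. Then $Y$ has a continuous map to a simplicial complex of dimension at most $n-2$ whose fibres have diameter at most $C_n/\sqrt\sigma$.

The restriction of this map to a compact set $\Omega$ is closed. So small neighbourhoods of points have preimages in $\Omega$ of diameter less than $2C_n/\sqrt\sigma$. Refining these neighbourhoods, we see that $\Omega$ has an open cover of multiplicity at most $n-1$ by sets of diameter less than $2C_n/\sqrt\sigma$.

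**Theorem 2:** Let $M$ be a complete noncompact $n$-manifold with $-1\le K\le0$ that has finite volume, or more generally is thin at infinity. Let $f:N\to M$ be as above. There are positive constants $c,C$, depending only on $n$, such that the following hold.

(a) If $N$ has $\mathrm{scal}\ge\sigma>0$, then
$$\limsup_{x\to\infty}\ \frac{\operatorname{diam}f\big(B(x,C/\sqrt\sigma)\big)}{\ell(f(x))}\ \ge\ c .$$
In particular $f$ is not a coarse map, and $M$ has no metric of uniformly positive scalar curvature in its coarse class.

(b) If $f$ is a coarse map and $N$ has positive scalar curvature, then
$$\liminf_{x\to\infty}\ \ell(f(x))^2\,\mathrm{scal}(x)<\infty .$$

*Proof:* After multiplying $M$ and $N$ by a flat $2$-torus if necessary, we may assume $n\ge4$. Part (a) follows from Theorem 1 and the width theorem, applied to the components of $\widetilde N$ with $\rho=2C_n/\sqrt\sigma$.

For (b), define $\lambda$ on $M$ by $\lambda(\pi y)=\max\{1,-\log\min_{\gamma\ne1}\|\gamma\|_y\}$. By Lemma 1 this function is large-scale Lipschitz. By Lemma 2(b) and the inequality $\|\gamma\|_y\ge2\,\mathrm{inj}(\pi y)$, it is comparable to $\ell$ near infinity. A coarse map of length spaces is large-scale Lipschitz. So $\lambda\circ f$ is at bounded distance from a smooth function $u_1\ge1$ with $|\nabla u_1|\le A$ for some $A$.

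Suppose that (b) fails, and let $\sigma$ be large. Adding a constant to $u_1$, we obtain a function $u$ with
$$u^2\,\mathrm{scal}\ge\sigma+(n-1)^2A^2$$
everywhere. Let $g$ be the metric of $N$. The metric $g'=u^{-2}g$ is complete, and $v=\log u$ satisfies $|\nabla v|_{g'}\le A$. Moreover
$$\mathrm{scal}_{g'}=u^2\,\mathrm{scal}_g+2(n-1)\Delta_{g'}v+(n-1)(n-2)|\nabla v|_{g'}^2 .$$
Multiply by $\psi^2$, where $\psi$ is a test function on $\widetilde N$, and integrate by parts. Since
$$4(n-1)A|\psi||\nabla\psi|\le4|\nabla\psi|^2+(n-1)^2A^2\psi^2,$$
we obtain $-4\Delta_{g'}+\mathrm{scal}_{g'}\ge\sigma$ on $\widetilde N$.

Put $\rho=2C_n/\sqrt\sigma$. For $\sigma$ large, $u$ varies by a factor of at most $2$ on each $g'$-ball of radius $\rho$. The ball centred at $x$ therefore has $g$-diameter at most $4\rho\,u(x)$. Its image under $f$ has diameter at most $A'(\rho\,u(x)+1)$, where $A'$ does not depend on $\sigma$. Near infinity, $u\le2\,\ell\circ f$. So for $\sigma$ large, (3) holds for $(N,g')$, and Theorem 1 contradicts the width theorem. $\square$

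## IV. Controlled Surgery and the Limits of the Obstruction

We now construct positive scalar curvature in a given coarse class.

**Definition:** A *controlled manifold* is a manifold $Y$ with a proper smooth map $\phi:Y\to\mathbb R^k$, given up to bounded perturbation. A family of subsets is *small* if it is locally finite and the $\phi$-images of its members have uniformly bounded diameter. Fix a positive continuous function $V$ on $\mathbb R^k$. A metric on $Y$ is *admissible* if some representative $\phi$ satisfies
$$|d\phi|<1,\qquad \mathrm{scal}>V\circ\phi .$$

An admissible metric is complete. Surgery on a small family of spheres produces a controlled manifold, since $\phi$ extends over the handles by coning. The next lemma is the construction of Gromov and Lawson [12], with attention to distances.

**Lemma 4:** Let $Y$ have an admissible metric $g$. Let $Y'$ be obtained by surgery on a small family of disjoint framed spheres of codimension at least $3$. Then $Y'$ has an admissible metric that agrees with $g$ on the complement $Y_0$ of disjoint, arbitrarily thin tubes about the spheres. Moreover, for some constant $C$:

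(i) every point of $Y'$ lies within $C$ of $Y_0$;

(ii) distances between points of $Y_0$ grow by a factor of at most $3$;

(iii) for a surgery on a $0$-sphere, the two ends of the handle lie within $C$ of each other.

*Proof:* We treat each sphere $S=S^p$ separately. Let $q\ge3$ be its codimension, $r$ the distance to $S$, and $\{r\le r_0\}$ a thin tube. Suppose that $\phi(S)\subseteq B(z,D)$, where $D\ge1$ is the same for all the spheres. Compose $\phi$ with a radial contraction of the tube, using a logarithmic cutoff. This makes $\phi$ constant on the normal discs near $S$ and preserves both strict inequalities.

Replace the tube by the hypersurface in $Y\times\mathbb R$ generated by a curve in the $(r,u)$-plane. Let $\theta$ be the angle between the curve and the $r$-axis, and $\kappa=-d(\sin\theta)/dr$ its curvature. The Gauss equation gives
$$\mathrm{scal}'=\mathrm{scal}+(q-1)(q-2)(1+O(r))\frac{\sin^2\theta}{r^2}-2(q-1)(1+O(r))\frac{\kappa\sin\theta}{r}.$$
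So $\mathrm{scal}'\ge\mathrm{scal}$ wherever $0\le\kappa\le\sin\theta/4r$.

Take $\sin\theta=(\eta/r)^{1/5}$, cut off to zero on $[r_0/2,r_0]$. The cost of the cutoff tends to zero with $\eta$. The curve has length $O(r_0)$ and becomes vertical at $r=\eta$. Continue it vertically, smoothing the junction subject to the same bound on $\kappa$. The projection to $Y$ does not increase lengths, so $|d\phi|<1$ persists.

After rescaling by $\eta^{-1}$, the metric of the final cross-section is $C^2$-close to that of the product $S\times S^{q-1}(\eta)$. We may therefore interpolate between the two along a cylinder of length $\eta$, with scalar curvature of order $\eta^{-2}$.

Finally attach $(D^{p+1},h)\times S^{q-1}(\eta)$, where $h$ is chosen before $\eta$ as follows. On a collar take $h=dt^2+w(t)^2g_S$, with $w$ rising from $1$ to $2$ on $[0,1]$. Then, over a further length $3D$, contract $\phi|_S$ linearly to $z$ at speed at most $\frac12$. On the rest of the disc put $\phi=z$, and choose $h$ so that every point lies within distance $1$ of the collar.

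For small $\eta$ the resulting metric is admissible, and (i) and (iii) hold. For (ii), note that a thin tube is nearly isometric to $S\times D^q(r_0)$. An arc in the tube with endpoints on its boundary can therefore be replaced by an arc in the boundary at most three times as long. $\square$

The next lemma shortens distances with tunnels, in the spirit of sewing [3] and drawstrings [15].

**Lemma 5:** Let $(M,g_0)$ be complete and connected, of dimension $n\ge4$, and let $\phi:M\to\mathbb R^k$ be a smooth quasi-isometric embedding. If $(M,\phi)$ has an admissible metric $g$, then it has one in the coarse class of $g_0$.

*Proof:* Choose a locally finite set that is $1$-dense for both $g$ and $g_0$. For each pair of its points at $g_0$-distance at most $3$, choose two feet near them and an arc of $g_0$-length at most $6$ joining the feet. We may take the arcs embedded and disjoint.

Perform a $0$-surgery on each pair of feet, compatibly with an orientation along the arc. By Lemma 4 the result is admissible. Following $g_0$-geodesics from tunnel to tunnel, we obtain
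$$d(x,y)\le C\big(|\phi(x)-\phi(y)|+1\big). \tag{6}$$

Each arc closes up through its handle to a circle of codimension $n-1\ge3$. Surgery on these circles cancels the handles. It returns $M$, by a diffeomorphism that changes $\phi$ by a bounded amount. By Lemma 4 the new metric is admissible and still satisfies (6), with a larger constant. Since also $|d\phi|<1$, the map $\phi$ is a quasi-isometric embedding for both metrics. $\square$

**Theorem 3:** Let $N$ be a closed connected Riemannian spin manifold of dimension $n\ge5$. Suppose that a map $N\to T^k$ omits a point and induces a surjection $\pi_1N\to\mathbb Z^k$ with finitely presented kernel. Then the corresponding $\mathbb Z^k$-cover $M$ has a metric with $\mathrm{scal}>1$ in its coarse class.

In particular, this holds for a $\mathbb Z^8$-cover of $\Sigma\times\Sigma\times\Sigma$, where $\Sigma$ is a closed hyperbolic surface of genus $4$.

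*Proof:* Take $V=1$. The given map, which we may assume smooth, lifts to a quasi-isometry $\phi:M\to\mathbb R^k$. After a translation, $|\phi|$ is bounded away from $0$. By Lemma 5 it suffices to find an admissible metric on $M$.

The finitely presented group $\pi_1M$ acts freely and cocompactly on the preimage in $\widetilde M$ of each closed ball in $\mathbb R^k$. By Brown's criterion [6, Theorems 2.2 and 3.2], these preimages form an essentially connected and essentially simply connected filtration. Translation by $\mathbb Z^k$ makes this uniform in the centre of the ball, and we obtain the following.

$(*)$ For each $R$ there is $R'$ with two properties. A path in $M$ whose endpoints have $\phi$-distance at most $R$ is homotopic, relative to its endpoints, to a path of $\phi$-diameter at most $R'$. A null-homotopic loop of $\phi$-diameter at most $R$ bounds a disc of $\phi$-diameter at most $R'$.

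Let $W=M\times[0,\infty)$, with projection $\psi:W\to M$ and control map $(x,t)\mapsto(1+t)\phi(x)$. This map is proper because $\phi$ stays away from $0$. A fine triangulation decomposes $W$ into a collar of $M$ and a small family of handles. Let $W_2$ be the union of the collar and the handles of index at most $2$, and let $M_2$ be its outer boundary.

Turned upside down, the remaining handles have index at most $n-2$. So $M_2$ is obtained from a disjoint union of spheres, on each of which we may take the control map constant, by finitely many rounds of surgery of codimension at least $3$. By Lemma 4, $M_2$ has an admissible metric. We return from $M_2$ to $M$ in three further rounds, as in the bordism argument of [12]. In each round the spheres are made disjoint by general position.

First, join each $0$-handle of $W_2$ to the collar by a new $1$-handle, compatibly with orientations. These handles can be chosen to form a small family, since $\phi(M)$ is coarsely dense in $\mathbb R^k$. Extend $\psi$ over them. They cancel the $0$-handles, so the original $1$-handles are now attached to $M$.

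Second, for each original $1$-handle use $(*)$ to choose an arc in $M$ that joins its feet and is homotopic to the $\psi$-image of its core. These arcs form a small family, and each closes up through its handle to a circle. Attach new $2$-handles along the circles, framed so that the spin structure extends. The map $\psi$ extends over them too. They cancel the original $1$-handles, by a diffeomorphism that changes the control by a bounded amount.

The original $2$-handles are now attached along a small family of circles in $M$. These circles are null-homotopic, because $\psi$ extends over the handles. By $(*)$ and the assumption $n\ge5$, they bound a small family of disjoint embedded discs. Their framings are those given by the discs, because the spin structure extends over the handles. The manifold obtained from $M_2$ in the first two rounds is therefore $M$ with a small family of summands $S^2\times S^{n-2}$.

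Third, remove these summands by surgery on their $2$-spheres. All three rounds have codimension at least $n-2\ge3$, so Lemma 4 gives an admissible metric on $M$.

For the example, choose a smooth map $\Sigma\to T^8$ inducing an isomorphism on $H_1$, and add three copies of it. The resulting map from the spin $6$-manifold $\Sigma^3$ to $T^8$ omits a point. Its kernel on fundamental groups is a group of the kind studied in [8], and it surjects onto each pair of factors of $(\pi_1\Sigma)^3$. A subgroup of a product of finitely presented groups that surjects onto each pair of factors is finitely presented [5, Theorem A]. $\square$

**Remark:** In Theorem 2, nonpositive curvature cannot be replaced by asphericity and bounded curvature. Let $(M,g_0)$ be the cover of $\Sigma^3$ just described, and let $g$ be the metric of Theorem 3. Put $w=\exp\big(-\sqrt{1+|\phi|^2}\,\big)$. On the aspherical manifold $M\times S^1$, the metric $g_0+w^2d\theta^2$ is complete, of bounded curvature and of finite volume. Its coarse class contains $g+d\theta^2$.

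We finish by showing that both rates in Theorem 2 are attained. In particular, Chang's theorem becomes false if the word "uniformly" is omitted.

**Theorem 4:** Let $(M,g_0)$ be a product of $m\ge3$ punctured hyperbolic tori of finite area. Let $r$ be the $g_0$-distance from a base point, so that $\ell$ is comparable to $r$ near infinity.

(a) There is a complete metric of uniformly positive scalar curvature on $M$ whose unit balls have $g_0$-diameter at most $C(1+r)$.

(b) There is a metric in the coarse class of $g_0$ with $\mathrm{scal}\ge a(1+r)^{-2}$ for some $a>0$.

*Proof:* On each punctured torus choose a smooth function $p\ge0$ that vanishes exactly on a compact core, increases along the cusp, and eventually equals the height in the cusp. We may choose it sufficiently flat at the core that $\xi p=p$ for a smooth complete vector field $\xi$.

These functions form a quasi-isometric embedding $\phi:M\to\mathbb R^m$. Put $M_1=\{|\phi|\le1\}$. The flow of the sum of the fields $\xi$ identifies the complement of $M_1$ with $\partial M_1\times(1,\infty)$, in such a way that $\phi(x,s)=s\,\phi(x)$.

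The manifold $M_1$ is a product of compact punctured tori with its corners rounded. It is therefore built from handles of index at most $m\le\dim M-3$. By Gajer's theorem [9], such a handlebody has a metric of positive scalar curvature that is a product $ds^2+h$ near the boundary. Extending this metric by $ds^2+h$ proves (a).

For (b), fix a smooth function $w\ge1$ with $w(t)=1$ for $t\le\frac12$ and $w(t)=t$ for $t\ge2$. Extend the metric instead by $ds^2+w(\kappa s)^2h$, with $\kappa>0$ small. On the end, its scalar curvature is
$$\frac{\mathrm{scal}_h-O(\kappa^2)}{w(\kappa s)^{2}},$$
and $|d\phi|$ is bounded. A constant multiple of this metric is thus admissible for $V(z)=a'(1+|z|)^{-2}$, with $a'>0$ small. Lemma 5 completes the proof. $\square$
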